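# The optimal last-iterate rate for learning in monotone games with noisy gradients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Players in a smooth monotone game repeatedly choose actions and observe one noisy gradient per round. How fast can the actions they actually play approach equilibrium? The best known anytime rate is $O(t^{-1/4})$. We show that the optimal root-mean-square rate is $\Theta(t^{-1/3})$. Deterministic uncoupled dynamics attain it up to one logarithm, and a shared random seed removes the logarithm. More generally, we determine the optimal rate in $L^p$ for every $p\in[1,2]$ up to absolute constants, including its dependence on the noise level. The optimal exponent for the expected residual is $2/5$ with shared randomness and $1/3$ without it. The upper bounds extend the multistage optimistic gradient scheme of Fallah, Ozdaglar and Pattathil.

## 1. Problem and results

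### 1.1 Setting

Write $|\cdot|$ for the Euclidean norm and $\|Z\|_p=(\mathbb E|Z|^p)^{1/p}$. The symbol $\lesssim$ hides absolute constants.

Let $X$ be a product of closed convex action sets, one per player, with projection $\Pi$ and normal cone $\mathcal N_X$. Let $F$ stack the gradients of the players' losses with respect to their own actions. We assume that $F$ is monotone and $L$-Lipschitz on $X$. The equilibria are the zeros of $A=F+\mathcal N_X$. A point $x_0\in X$ is given, and some equilibrium $x^*$ satisfies $|x_0-x^*|\le D$. This covers convex–concave minimax problems. Our upper bounds hold for every monotone Lipschitz variational inequality.

In round $t=1,2,\dots$ the players choose $x_t\in X$. The feedback is $G(x_t,\zeta_t)$, where the $\zeta_t$ are i.i.d. and
$$\mathbb E\,G(x,\zeta)=F(x),\qquad \mathbb E|G(x,\zeta)-F(x)|^2\le\sigma^2 .$$
An algorithm is *uncoupled* if each player sees only its own block of the feedback. It uses *private coins* if the players' random seeds are independent, and *shared coins* if they have a common seed.

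The standard error measures are the tangent residual, the gradient-mapping norm and the gap:
$$r(x)=\operatorname{dist}(0,A(x)),\quad \mathcal G(x)=L\,|x-\Pi(x-F(x)/L)|,\quad \operatorname{Gap}(x)=\sup_{y\in X}\langle F(x),x-y\rangle .$$
They satisfy $\mathcal G\le r$ and $\operatorname{Gap}\le \operatorname{diam}(X)\,r$. The problem is to find the best dimension-free bound on the error of the **played** point $x_t$ that holds for **every** $t$.

### 1.2 Previous results

With exact gradients the optimal rate is $1/t$ (Cai and Zheng [4]). With noise, the known rates are as follows.

- Abe et al. [1] obtained $\tilde O(T^{-1/7})$ for a known horizon $T$.
- Ito et al. [8] and Zheng, Li and So [18] obtained $O(T^{-1/4})$ for a known horizon and $O(t^{-1/5})$ anytime.
- Sohrabi et al. [15] obtained $O(t^{-1/4})$ anytime without constraints.
- Kim and Alacaoglu [9] obtained $O(t^{-1/4})$ anytime with constraints, for $\|\mathcal G(x_t)\|_2$ and for the expected gap. To my knowledge this is the best previous result.

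Faster rates are known in other models. If only a final output must be accurate, $\tilde O(T^{-1/2})$ is possible (Chen and Luo [5]; see Lee and Kim [10] for constraints). Those guarantees do not apply to the intermediate queries. If each sample is mean-square Lipschitz and can be evaluated at two points, $O(t^{-1/2})$ holds anytime [9, 10]. Yoon and Loizou [17] obtain $T^{-1/3}$ at a known horizon when the samples are cocoercive in expectation. I know of no previous result that rules out $\tilde O(t^{-1/2})$ in our model.

### 1.3 New results

Let $\nu=\sigma/(LD)$ and assume $0<\nu\le1$. For $p\in[1,2]$ define
$$\varepsilon_p(t)=\max\Big\{\frac1t,\ \Big(\frac{\nu^p}{t}\Big)^{\frac1{1+p}},\ \Big(\frac{\nu^2}{t}\Big)^{\frac2{4+p}}\Big\}.$$
In particular $\varepsilon_2(t)=\max\{1/t,(\nu^2/t)^{1/3}\}$, and $\varepsilon_1(t)=(\nu^2/t)^{2/5}$ for large $t$.

**Theorem 1 (deterministic dynamics).** There is a deterministic uncoupled algorithm such that, for all $t\ge2$,
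$$\|r(x_t)\|_2\lesssim LD\,\varepsilon_2(t)\log t .$$

**Theorem 2 (shared coins).** For each $p\in[1,2]$ there is an uncoupled algorithm with shared coins such that, for all $t\ge2$,
$$\|r(x_t)\|_p\lesssim LD\,\varepsilon_p(t).$$

**Theorem 3 (lower bound for all algorithms).** Let $p\in[1,2]$, let $T\ge1$ be an integer, and put $N=\lceil1/\varepsilon_p(T)\rceil$. For every algorithm, even a centralized randomized one, there are a two-player zero-sum convex–concave game with $\operatorname{diam}X\le D$ and an oracle as in Section 1.1 such that
$$\Big(\frac1T\sum_{t=N+1}^{N+T}\mathbb E\min\{\mathcal G(x_t),\operatorname{Gap}(x_t)/D\}^p\Big)^{1/p}\ge10^{-5}LD\,\varepsilon_p(T).$$
For $p=2$ the game can be taken bilinear (with a linear term).

**Theorem 4 (lower bound for private coins).** Let $T\ge1$ be an integer and put $N=\lceil1/\varepsilon_2(T)\rceil$. For every uncoupled algorithm with private coins, there are a many-player monotone game with $\operatorname{diam}X\le D$ and an oracle as in Section 1.1 such that
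$$\Big(\frac1T\sum_{t=N+1}^{N+T}\big(\mathbb E\,\mathcal G(x_t)\big)^2\Big)^{1/2}\ge10^{-5}LD\,\varepsilon_2(T).$$

**The bounds match.** For $t>N$ we have $1/t\le\varepsilon_p(T)$. Also $\frac1T\sum_{t=N+1}^{N+T}t^{-a}\le3T^{-a}$ for $0\le a\le2/3$. Hence
$$\frac1T\sum_{t=N+1}^{N+T}\varepsilon_p(t)^p\le7\varepsilon_p(T)^p.$$
Since $N\to\infty$ with $T$, Theorem 2 cannot be improved by more than a constant factor, even if the guarantee is only required for large $t$. For fixed $\nu$ we obtain the following rates.

| Criterion | Shared coins | Upper bound | Lower bound |
|---|---|---|---|
| Root-mean-square residual or gap | yes | $t^{-1/3}$ | $t^{-1/3}$ |
| Root-mean-square residual or gap | no | $t^{-1/3}\log t$ | $t^{-1/3}$ |
| Expected residual or gap | yes | $t^{-2/5}$ | $t^{-2/5}$ |
| Expected residual | no | $t^{-1/3}\log t$ | $t^{-1/3}$ |

Our players repeat an action for several rounds and average the feedback. They still receive one sample per round. Every repetition counts toward $t$ and is covered by the bounds.

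The algorithms depend on $D$ and $\sigma$ only through $\nu$. Any instance, including one with $\sigma>LD$, satisfies our assumptions with $D'=D+\sigma/L$ and $\nu=1$. Thus, **without knowing $D$ or $\sigma$**, one obtains the rates $(LD+\sigma)t^{-1/3}\log t$ and $(LD+\sigma)t^{-2/(4+p)}$.

### 1.4 Method and credit

Fallah, Ozdaglar and Pattathil [6] study strongly convex–strongly concave problems. They run optimistic gradient in stages of geometrically growing length. Each stage contracts the inherited error by a factor of at least four, while the noise floor halves. The error therefore tracks the noise floor with no logarithmic loss. We use this mechanism for the *residuals of regularized problems*, and we control those residuals throughout each stage.

We also use the following ideas.

- Comparison with a noiseless trajectory appears in [9, 15]. Tamizholi, Chandak and Singh [16] restart that trajectory at arbitrary iterates to analyze Krasnoselskii–Mann iterations. A related last-iterate argument is due to Shamir and Zhang [14].
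- Recursive regularization is due to Allen-Zhu [2], and to Chen and Luo [5] for minimax problems.
- Fiegel et al. [7] use a shared seed for exploration, and find $p$-dependent rates, in matrix games with bandit feedback.
- Our hard instance combines a bilinear chain (see Ouyang and Xu [12]) with the probabilistic zero-chain idea of Arjevani et al. [3]. Here the probability of progress is tied to the residual of the played point.

From now on we rescale so that $L=D=1$ and $\sigma=\nu\le1$.

## 2. Regularized problems

The operator $A$ is maximal monotone, because it is the sum of a normal cone and a continuous monotone map on $X$ [13]. For $\lambda\ge0$ and a point $c$, put
$$A_{\lambda,c}(x)=A(x)+\lambda(x-c),\qquad R_{\lambda,c}(x)=\operatorname{dist}(0,A_{\lambda,c}(x)).$$
For $\lambda>0$ this operator is maximal and $\lambda$-strongly monotone. It therefore has a unique zero, and its resolvents are defined everywhere.

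**Lemma 5.** Let $\lambda>0$ and let $\bar x$ be the zero of $A_{\lambda,c}$.

(a) For $x\in X$ and $0\le\lambda'\le\lambda$,
$$R_{\lambda',c}(x)\le R_{\lambda,c}(x)+(\lambda-\lambda')|\bar x-c|.$$
In particular, $r(x)\le R_{\lambda,c}(x)+\lambda|\bar x-c|$.

(b) If $c=x_0$, then $|\bar x-x_0|\le1$.

(c) Let $y\in X$ and $c'=(c+y)/2$, and let $\bar x'$ be the zero of $A_{2\lambda,c'}$. Then
$$R_{2\lambda,c'}(y)=R_{\lambda,c}(y),\qquad|y-\bar x'|\le|y-\bar x|,\qquad 2\lambda|\bar x'-c'|\le\lambda|\bar x-c|+\lambda|y-\bar x|.$$

*Proof.* (a) Let $w\in A_{\lambda,c}(x)$ and $\mu=\lambda-\lambda'$. Then $w-\mu(x-c)\in A_{\lambda',c}(x)$. Strong monotonicity gives
$$|w-\mu(x-\bar x)|^2\le|w|^2-(2\mu\lambda-\mu^2)|x-\bar x|^2\le|w|^2 .$$
The triangle inequality finishes the proof.

(b) Since $\lambda(x_0-\bar x)\in A(\bar x)$, we have $\langle x_0-\bar x,\bar x-x^*\rangle\ge0$. Thus $|x_0-\bar x|\le|x_0-x^*|$.

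(c) The identity $A_{2\lambda,c'}(x)=A_{\lambda,c}(x)+\lambda(x-y)$ gives the first claim. Put $u=y-\bar x'$ and $v=\bar x'-\bar x$. Then $\lambda u\in A_{\lambda,c}(\bar x')$, so $\langle u,v\rangle\ge0$. Hence both $|u|$ and $|v-u|$ are at most $|u+v|=|y-\bar x|$. Finally, $2(\bar x'-c')=(\bar x-c)+(v-u)$. ∎

**The first round.** Both algorithms play $x_0$ in round 1, observe $g=F(x_0)+\xi$, and set $\hat y=\Pi(x_0-g)$. Since $x^*=\Pi(x^*-F(x^*))$, we have $|\hat y-x^*|\le2+|\xi|$. Also $F(\hat y)-g\in A_{1,x_0}(\hat y)$. With Lemma 5(a,b), this gives
$$\|\hat y-x_0\|_2\le4,\qquad\|R_{1,x_0}(\hat y)\|_2\le5,\qquad\|r(\hat y)\|_2\le6.\tag{1}$$

## 3. One stage

Let $0<\lambda\le1$ and $0<\eta\le1/4$. The inputs $y_0\in X$ and $c$ may be random and determined by the past. We assume that they and $R_{\lambda,c}(y_0)$ are square integrable. By induction, so are all the vectors below.

> **Stage**$(y_0,c,\lambda,\eta,K,B)$.
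> Play $y_0$ for $B$ rounds. Let $g_0$ be the average feedback and set $z_0=y_0$.
> For $k=1,\dots,K$:
> 1. Set $y_k=\Pi\big((z_{k-1}-\eta g_{k-1}+\eta\lambda c)/(1+\eta\lambda)\big)$.
> 2. Play $y_k$ for $B$ rounds and let $g_k$ be the average feedback.
> 3. Set $z_k=y_k-\eta(g_k-g_{k-1})$.

This is optimistic gradient in forward-reflected-backward form [11]. Each player can carry out its own block of the updates. Define
$$s=\sigma/\sqrt B,\quad\rho=(1+\eta\lambda)^{-1},\quad\xi_k=g_k-F(y_k),\quad e_k=F(y_k)-g_{k-1},\quad d_k=e_k+\xi_k,$$
with $d_0=0$. Then $y_k=z_k+\eta d_k$ for all $k\ge0$.

Let $w_0$ be the element of least norm in $A_{\lambda,c}(y_0)$. For $k\ge1$ let $w_k=(z_{k-1}-y_k)/\eta+e_k$. The optimality condition for the projection shows that $w_k\in A_{\lambda,c}(y_k)$. By definition,
$$y_k=z_{k-1}-\eta w_k+\eta e_k,\qquad z_k=z_{k-1}-\eta w_k-\eta\xi_k.\tag{2}$$
Write $W_k=\|w_k\|_2$.

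The history before batch $k$ determines $y_k$, $w_k$ and $e_k$. Given that history, $\xi_k$ has mean zero and second moment at most $s^2$. In particular, $\|d_k\|_2^2=\|e_k\|_2^2+\|\xi_k\|_2^2$ for $k\ge1$.

For a random sequence $(a_k)$, write
$$[a]_\infty=\max_{1\le k\le K}\|a_k\|_2,\qquad[a]_2=\Big(\frac1K\sum_{k=1}^K\|a_k\|_2^2\Big)^{1/2}.$$
We have $d_k=F(y_k)-F(y_{k-1})+\xi_k-\xi_{k-1}$ and $y_k-y_{k-1}=-\eta(w_k-e_k+d_{k-1})$. Therefore
$$\|d_k\|_2\le\eta\big(W_k+\|d_k\|_2+\|d_{k-1}\|_2\big)+2s.$$
Since $d_0=0$ and $\eta\le1/4$, it follows that
$$[d]_q\le2\eta[w]_q+4s\qquad(q=2,\infty).\tag{3}$$

The *shadow started at $i$* is the exact proximal point trajectory defined by $u_i=y_i$, $v_i=w_i$ and
$$u_k=(I+\eta A_{\lambda,c})^{-1}u_{k-1},\qquad v_k=(u_{k-1}-u_k)/\eta\in A_{\lambda,c}(u_k)\qquad(k>i).$$
It is used only in the analysis. Let $\bar x$ be the zero of $A_{\lambda,c}$.

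**Lemma 6.** For $k\ge i$, the shadow satisfies
$$|v_k|\le\rho^{k-i}|w_i|,\qquad|u_k-\bar x|\le\rho^{k-i}|y_i-\bar x|.\tag{4}$$
For $i<m\le K$,
$$\sum_{k=i+1}^m\Big(\|w_k-v_k\|_2^2+\frac{4\lambda}{\eta}\|y_k-u_k\|_2^2\Big)\le2\|d_i\|_2^2+4\sum_{k=i+1}^m\|d_k\|_2^2.\tag{5}$$

*Proof.* Strong monotonicity at the pairs $(u_k,u_{k-1})$ and $(u_k,\bar x)$ gives
$$(1+\eta\lambda)|v_k|^2\le\langle v_{k-1},v_k\rangle,\qquad(1+\eta\lambda)|u_k-\bar x|^2\le\langle u_{k-1}-\bar x,u_k-\bar x\rangle.$$
Cauchy–Schwarz yields (4).

Let $\Delta_k=w_k-v_k$. By (2), $y_k-u_k=z_{k-1}-u_{k-1}-\eta\Delta_k+\eta e_k$. Strong monotonicity at $(y_k,u_k)$ therefore gives
$$\langle\Delta_k,z_{k-1}-u_{k-1}\rangle\ge\lambda|y_k-u_k|^2+\eta|\Delta_k|^2-\eta\langle\Delta_k,e_k\rangle.$$
For $k>i$, the whole shadow is determined before batch $k$. Using $2\langle\Delta,e\rangle\le\frac12|\Delta|^2+2|e|^2$, we obtain
$$\begin{aligned}\|z_k-u_k\|_2^2&=\|z_{k-1}-u_{k-1}-\eta\Delta_k\|_2^2+\eta^2\|\xi_k\|_2^2\\&\le\|z_{k-1}-u_{k-1}\|_2^2-2\eta\lambda\|y_k-u_k\|_2^2-\tfrac{\eta^2}2\|\Delta_k\|_2^2+2\eta^2\|d_k\|_2^2.\end{aligned}$$
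Sum over $k$, use $z_i-u_i=-\eta d_i$, and multiply by $2/\eta^2$. ∎

We deduce two bias–variance bounds.

**Lemma 7 (every iterate).** Suppose $K+1\le2^\ell$ and $\eta\le1/(64\ell)$. Then, for $0\le m\le K$,
$$W_m\le(\rho^m+\tfrac17)W_0+19\ell s.$$

*Proof.* Let $M=[d]_\infty$ and fix $i<m$. The right side of (5) is at most $6(m-i)M^2$. So one of the last $\lceil(m-i)/2\rceil$ indices $k\le m$ has $\|w_k-v_k\|_2^2\le12M^2$. By (4), this index satisfies
$$W_k\le\rho^{k-i}W_i+4M,\qquad m-k+1\le(m-i+1)/2.$$
Start at $i=0$ and repeat, each time starting a new shadow at the index just found. We reach $m$ in at most $\ell$ steps. Hence
$$W_m\le\rho^mW_0+4\ell M.$$
In particular $[w]_\infty\le W_0+4\ell M$. Now (3) gives $4\ell M\le\frac18(W_0+4\ell M)+16\ell s$. Therefore $4\ell M\le W_0/7+19\ell s$. ∎

**Lemma 8 (random iterate).** Let $1/\lambda$ be an integer, $\eta=1/64$ and $K=384/\lambda$. Let $J$ be an independent uniform index in $\{K/2+1,\dots,K\}$. Then
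$$[w]_2\le2W_0+10s,\qquad\|w_J\|_2\le\tfrac14W_0+15s,$$
$$\|y_J-\bar x\|_2\le\tfrac18\|y_0-\bar x\|_2+(W_0+s)/\sqrt\lambda .$$

*Proof.* Use the shadow started at $0$. By (5),
$$[w-v]_2\le2[d]_2,\qquad[y-u]_2\le[d]_2/(8\sqrt\lambda).$$
By (4), $[w]_2\le W_0+2[d]_2$. Substituting this into (3) gives $[d]_2\le W_0/30+5s$, and the first claim follows.

Each sequence above satisfies $\|a_J\|_2\le\sqrt2\,[a]_2$. Also $\rho^{K/2}\le1/8$, because $(1+a)^{1/a}\ge2$ for $0<a\le1$. Thus
$$\|w_J\|_2\le\tfrac18W_0+2\sqrt2\,[d]_2,\qquad\|y_J-\bar x\|_2\le\tfrac18\|y_0-\bar x\|_2+\frac{\sqrt2\,[d]_2}{8\sqrt\lambda}.$$
Inserting the bound on $[d]_2$ proves the other two claims. ∎

## 4. Deterministic dynamics: proof of Theorem 1

Set $y^0=\hat y$. For $j=1,2,\dots$, run a stage from $y^{j-1}$ with
$$c=x_0,\quad\lambda=2^{-j},\quad\eta=\frac1{2^{10}j},\quad K_j=2^{12}j2^j,\quad B_j=\lceil\sigma^2j^24^j\rceil .$$
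Let $y^j$ be its last iterate, and put $a_j=\|R_{2^{-j},x_0}(y^j)\|_2$.

Lemma 7 applies with $\ell=16j$. We have $\rho^{K_j}\le1/16$ and $19\ell s\le304\cdot2^{-j}$. By Lemma 5(a,b), stage $j$ starts with $W_0\le a_{j-1}+2^{-j}$. Therefore
$$a_j\le\tfrac14a_{j-1}+305\cdot2^{-j}.$$
This is the multistage recursion of [6]. Since $a_0\le5$, induction gives $a_j\le610\cdot2^{-j}$. Lemmas 7 and 5(a,b) now show that every round $t$ of stage $j$ satisfies $\|r(x_t)\|_2\lesssim2^{-j}$.

For such a round,
$$2^j\le t\le1+\sum_{i\le j}(K_i+1)B_i\lesssim j2^j+\sigma^2j^38^j.$$
Thus $j\le\log_2t$ and $2^{-j}\lesssim j\max\{1/t,(\sigma^2/t)^{1/3}\}$. ∎

This proof uses only that the noise is a martingale difference sequence with conditional second moment at most $\sigma^2$.

## 5. Shared coins: proof of Theorem 2

The inverse function of $\varepsilon_p$ is
$$T_p(\varepsilon)=\max\{\varepsilon^{-1},\ \sigma^p\varepsilon^{-1-p},\ \sigma^2\varepsilon^{-2-p/2}\}.\tag{6}$$
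We first construct an exploration phase that finds an accurate point at a small total cost in residual. We then run that phase at a random time.

### 5.1 Exploration

For $0\le k\le j$ define
$$\delta_{j,k}=\max\big\{2^{-j},\ \min\{\sigma,\,2^{-j/2-3k/4}\}\big\}.$$
Set $y^{0,0}=\hat y$. Exploration phase $j\ge1$ consists of stages $k=0,\dots,j$, with parameters
$$\lambda_k=2^{k-j},\qquad\eta=1/64,\qquad K_k=384/\lambda_k,\qquad B_k=\lceil\sigma^2/\delta_{j,k}^2\rceil.$$
Stage $k$ outputs the random iterate of Lemma 8, chosen with shared coins. Call it $y^{j,k}$. The starting points and anchors are as follows.

- Stage $0$ starts at $y^{j-1,0}$ and has anchor $c_0=x_0$.
- Stage $k\ge1$ starts at $y^{j,k-1}$ and has anchor $c_k=(c_{k-1}+y^{j,k-1})/2$.

**Lemma 9.** The average of $\mathbb E\,r(x)^2$ over the actions $x$ played in stage $k$ of phase $j$ is $\lesssim\delta_{j,k}^2$. Moreover, $\|r(y^{j,j})\|_2\lesssim2^{-j}$.

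*Proof.* Write $\varepsilon=2^{-j}$, and let $\bar x_k$ be the zero of $A_{\lambda_k,c_k}$. In stage $k$ we have $s\le\delta_{j,k}$.

*Step 1: regularized residuals.* We claim that every stage satisfies
$$W_0\le63\,\delta_{j,k},\qquad\|R_{\lambda_k,c_k}(y^{j,k})\|_2\le31\,\delta_{j,k}.\tag{7}$$
The second bound holds for $y^{0,0}$ by (1). Note that $\delta_{j-1,0}\le2\delta_{j,0}$, $\delta_{j,k-1}\le2\delta_{j,k}$ and $\varepsilon\le\delta_{j,k}$.

Assume the second bound for the point at which a stage starts. If $k=0$, Lemma 5(a,b) gives $W_0\le31\delta_{j-1,0}+\varepsilon$. If $k\ge1$, Lemma 5(c) gives $W_0\le31\delta_{j,k-1}$. The first bound follows in both cases. Lemma 8 then gives the second, since $63/4+15\le31$.

*Step 2: distances.* Since $\delta_{j,0}\le\sqrt\varepsilon$, Lemma 8 and Lemma 5(b) give
$$\|y^{j,0}-x_0\|_2\le1+\tfrac18\big(\|y^{j-1,0}-x_0\|_2+1\big)+64.$$
By (1) and induction, $\|y^{j,0}-x_0\|_2\le75$.

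Put $E_k=\lambda_k\|y^{j,k}-\bar x_k\|_2$. Then $E_0\le76\varepsilon$. For $k\ge1$, Lemma 8 and Lemma 5(c) give
$$E_k\le\tfrac14E_{k-1}+64\sqrt{\lambda_k}\,\delta_{j,k}\le\tfrac14E_{k-1}+64\varepsilon\big(2^{(k-j)/2}+2^{-k/4}\big).$$
Summing over $k$ yields $\sum_{k=0}^jE_k\lesssim\varepsilon$.

*Step 3: the original residual.* By Lemma 5(b,c),
$$\lambda_k\|\bar x_k-c_k\|_2\le\varepsilon+\sum_{i<k}E_i\lesssim\varepsilon.$$
By Lemma 5(a), passing from $R_{\lambda_k,c_k}$ to $r$ therefore costs $O(\varepsilon)$ in $L^2$. The first claim follows from (7) and the bound on $[w]_2$ in Lemma 8. The second follows from (7) and $\delta_{j,j}=\varepsilon$. ∎

### 5.2 Random timing

Stage $k$ of phase $j$ lasts $n_k=(K_k+1)B_k$ rounds. With $\varepsilon=2^{-j}$, define
$$H_j=\Big\lceil\sum_{k=0}^jn_k(\delta_{j,k}/\varepsilon)^p\Big\rceil\ \ge\ \sum_{k=0}^jn_k.$$

After round 1, the algorithm runs epochs $j=1,2,\dots$, where epoch $j$ has $2H_j$ rounds. The players draw a shared uniform delay in $\{0,\dots,H_j-1\}$ and run exploration phase $j$ after that delay. In all other rounds of the epoch they play $y^{j-1,j-1}$ and discard the feedback.

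Let $\tilde x_1,\tilde x_2,\dots$ be the successive actions of exploration phase $j$. Since the oracle seeds are i.i.d., the laws of these actions and of $y^{j-1,j-1}$ do not depend on the delay.

Fix a round $t$ in epoch $j$. For each $i$, at most one value of the delay places $\tilde x_i$ in round $t$. Lemma 9 and Jensen's inequality give
$$\mathbb E\,r(x_t)^p\le\mathbb E\,r(y^{j-1,j-1})^p+\frac1{H_j}\sum_i\mathbb E\,r(\tilde x_i)^p\lesssim\varepsilon^p+\frac1{H_j}\sum_kn_k\delta_{j,k}^p\lesssim\varepsilon^p.\tag{8}$$
For $j=1$, the first term is bounded using (1).

It remains to count rounds. We have $n_k\lesssim\varepsilon^{-1}2^{-k}(1+\sigma^2/\delta_{j,k}^2)$. Since $0\le2-p\le1$,
$$\delta_{j,k}^p\le\varepsilon^p+\sigma^p,\qquad\sigma^2\delta_{j,k}^{p-2}\le\sigma^p+\sigma^2\varepsilon^{p/2-1}2^{3k/4}.$$
Consequently
$$H_j\lesssim\varepsilon^{-1-p}\sum_k2^{-k}\big(\varepsilon^p+\sigma^p+\sigma^2\varepsilon^{p/2-1}2^{3k/4}\big)\lesssim T_p(\varepsilon).$$
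The numbers $T_p(2^{-j})$ at least double with each $j$. So $t\le1+2\sum_{i\le j}H_i\lesssim T_p(\varepsilon)$.

The function $\varepsilon_p$ is decreasing and satisfies $\varepsilon_p(Ct)\ge\varepsilon_p(t)/C$ for $C\ge1$. Hence $\varepsilon\lesssim\varepsilon_p(t)$, and (8) proves the theorem. ∎

## 6. Lower bounds

Fix $p$ and $T$, and set
$$\varepsilon=\varepsilon_p(T)\le1,\quad N=\lceil1/\varepsilon\rceil,\quad n=4N,\quad h=\frac1{6\sqrt n},\quad\gamma=\frac h{2\sqrt n}=\frac1{48N}\ge\frac\varepsilon{96}.$$
Let $\mathcal W=\{N+1,\dots,N+T\}$.

The game will have $n$ hidden directions that must be discovered in order. The oracle will reveal the next direction with probability $O(|F(x)|^2/\sigma^2)$. An algorithm can therefore learn quickly only by playing points with a large residual.

### 6.1 The game

Define $\chi,\psi:\mathbb R\to\mathbb R$ by $\chi(0)=\psi(0)=0$ and
$$\chi'(a)=\min\{1,(2-|a|/h)_+\},\qquad\psi'(a)=3h\operatorname{sign}(a)(1-\chi'(a)).$$
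On $[-h,h]$ we have $\chi(a)=a$ and $\psi(a)=0$. Also $|\chi|\le3h/2$, and $\psi''=3h|\chi''|\le3$ almost everywhere.

For $a\in\mathbb R^n$ put $b_i=\chi(a_i)$, with the conventions $a_0=b_0=h$ and $b_{n+1}=0$. Let
$$\phi(a)=\sum_{i=1}^n(-1)^i\big(b_{i-1}b_i-\psi(a_i)\big).$$
The minimizer controls the odd coordinates and the maximizer controls the even ones. The game operator is
$$\Phi_i(a)=(-1)^{i+1}\partial_i\phi(a)=\chi'(a_i)(b_{i+1}-b_{i-1})+\psi'(a_i).$$

The map $\Phi$ is locally Lipschitz. Almost everywhere, its Jacobian is a skew-symmetric matrix of norm at most $2$ plus a diagonal matrix with entries
$$\chi''(a_i)(b_{i+1}-b_{i-1})+\psi''(a_i)\in[0,6].$$
Thus $\Phi$ is monotone and $8$-Lipschitz, and $\phi$ is convex–concave.

When $p=2$ we instead take $\chi(a)=a$ and $\psi=0$. The game is then bilinear, and $\Phi$ is still monotone and $8$-Lipschitz.

Now hide the coordinates. Let $x$ consist of $n$ blocks, each in $\mathbb R^Q$, with $Q$ chosen later. Independently for each $i$, let $\theta_i$ be a uniformly random standard basis vector of block $i$. Put $\theta_{n+1}=0$ and
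$$a_i(x)=\langle\theta_i,x\rangle,\qquad F(x)=\frac18\sum_{i=1}^n\Phi_i(a(x))\,\theta_i.$$
This is the operator of the zero-sum game $\phi(a(x))/8$. It is monotone and $1$-Lipschitz.

The minimizer owns the odd blocks and the maximizer owns the even blocks. Each action set is the centered Euclidean ball of radius $1/3$, and $x_0=0$. Hence $\operatorname{diam}X\le1$. The point $x^*=h\sum_{i\text{ even}}\theta_i$ satisfies $F(x^*)=0$ and $|x^*|\le1/6$.

For all $x\in X$ we claim that
$$\min\{\mathcal G(x),\operatorname{Gap}(x)\}\ge|F(x)|/13=|\Phi(a(x))|/104.\tag{9}$$
If $F(x)\ne0$, test the gap at $y=x^*-F(x)/(6|F(x)|)\in X$. Monotonicity gives $\operatorname{Gap}(x)\ge|F(x)|/6$, and hence $|F|\le6r$ on $X$. Next let $x^+=\Pi(x-F(x))$. Then $x-x^+-F(x)+F(x^+)\in A(x^+)$, so $r(x^+)\le2\mathcal G(x)$. Therefore $|F(x)|\le|F(x^+)|+\mathcal G(x)\le13\mathcal G(x)$, which proves (9).

Fix a threshold $0<\tau\le\min\{\gamma,\sigma^2/(2n)\}$ and define
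$$m(x)=\max\{0\le i\le n:|a_i(x)|>\tau\}.$$

**Lemma 10.** If $m=m(x)<n$, then $|\Phi(a(x))|\ge\max\{\gamma,|b_m|/2\}$.

*Proof.* Let $l\ge0$ be the last index with $|a_l|\ge h$. Then $l<n$ and $|b_l|\ge h$. For $i>l$ we have $\Phi_i=b_{i+1}-b_{i-1}$.

The sum of $\Phi_i$ over $i=l+1,l+3,\dots$ telescopes to $b_n-b_l$ or $b_{n+1}-b_l$. Its absolute value is at least $h-\tau\ge h/2$. Cauchy–Schwarz gives $|\Phi|\ge\gamma$.

Finally, $\Phi_{m+1}=b_{m+2}-b_m$, so $|b_m|\le|\Phi|+\tau\le2|\Phi|$. ∎

### 6.2 The oracle

For $0\le m\le n$ let
$$P_m(x)=\frac18\sum_{i\le m}\Phi_i(a_1,\dots,a_m,0,\dots,0)\,\theta_i.$$
This depends only on $x$ and $\theta_1,\dots,\theta_m$.

Now take $m=m(x)$ and let $x^\circ=x-\sum_{m<i\le n}a_i\theta_i$. Then
$$F(x^\circ)=P_m(x)-\tfrac18b_m\theta_{m+1},\qquad|F(x)-F(x^\circ)|\le\sqrt n\,\tau.$$
Let $q=\min\{1,b_m^2/\sigma^2\}$, which is positive. With $U,U'$ independent and uniform on $[0,1]$, the oracle returns
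$$G(x;U,U')=P_m(x)-\frac{\mathbf 1\{U<q\}}q\cdot\frac{b_m}8\,\theta_{m+1}+\frac{\mathbf 1\{U'<\tau\}}\tau\big(F(x)-F(x^\circ)\big).\tag{10}$$
It is unbiased, and its variance is at most $\sigma^2/64+n\tau\le\sigma^2$.

**Proposition 11.** There are $\tau$ and $Q$, depending only on $p,T,\sigma$, such that every algorithm satisfies
$$\frac1T\sum_{t\in\mathcal W}\mathbb E|\Phi(a(x_t))|^p\ge(\varepsilon/384)^p.$$
The expectation includes the random choice of $\theta$.

*Proof.* *Step 1: an idealized run.* Run the same algorithm, with the same seed and the same variables $U_t$, against the following modified oracle. It keeps a counter, initially $k_0=0$. At the query $x_t'$ it computes
$$m_t=\max\{0\le i\le k_{t-1}:|a_i(x_t')|>\tau\},\quad\beta_t=|b_{m_t}(x_t')|,\quad q_t=\min\{1,\beta_t^2/\sigma^2\}.$$
It returns the first two terms of (10), with $m_t,q_t$ in place of $m,q$. It then sets
$$k_t=\min\{n,\ k_{t-1}+\mathbf 1\{U_t<q_t\}\}.$$

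Let $\mathcal B$ be the event that, for some $t\le N+T$, either $U_t'<\tau$ or $|a_i(x_t')|>\tau$ for some $i>k_{t-1}$. Outside $\mathcal B$, induction on $t$ shows that $x_t=x_t'$ and $m_t=m(x_t)$ for all $t\le N+T$.

In the idealized run, the first $t-1$ rounds use only $\theta_1,\dots,\theta_{k_{t-1}}$. So the event $\{k_{t-1}=k\}$, and the value of $x_t'$ on it, are determined by the seed, the $U$'s and $\theta_1,\dots,\theta_k$. The remaining $\theta_i$ are independent of these data. Since $|x_t'|\le1$, at most $\tau^{-2}$ of its coordinates exceed $\tau$ in absolute value. Therefore
$$\mathbb P(\mathcal B)\le(N+T)\Big(\tau+\frac1{\tau^2Q}\Big).$$
Choose $\tau$ small and then $Q$ large, so that $\mathbb P(\mathcal B)\le\frac14(\varepsilon/96)^p$.

Define
$$Y_t=\mathbf 1\{k_{t-1}<n\}\max\{\gamma,\beta_t/2\}\le1.$$
Outside $\mathcal B$, Lemma 10 gives $|\Phi(a(x_t))|\ge Y_t$. Hence $\mathbb E|\Phi(a(x_t))|^p\ge\mathbb EY_t^p-\mathbb P(\mathcal B)$. It now suffices to prove
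$$\frac1T\sum_{t\in\mathcal W}\mathbb EY_t^p\ge\tfrac12(\varepsilon/96)^p.\tag{11}$$

*Step 2: the cost of progress.* On $\{k_{t-1}<n\}$ we have three bounds:
$$q_t\le1\le\frac{(96Y_t)^p}{\varepsilon^p},\qquad q_t\le\frac{\beta_t^p}{\sigma^p}\le\frac{(2Y_t)^p}{\sigma^p},\qquad q_t\le\frac{\beta_t^2}{\sigma^2}\le\frac{(2Y_t)^p}{\sigma^2\varepsilon^{p/2-1}}.$$
For $p<2$, the last bound uses $\beta_t\le3h/2\le\sqrt\varepsilon$. For $p=2$ it needs no bound on $\chi$.

By (6), the largest of the three final denominators equals $\varepsilon^{1+p}T$. Thus
$$\mathbb E[k_t-k_{t-1}]=\mathbb E\big[\mathbf 1\{k_{t-1}<n\}\,q_t\big]\le\frac{96^p\,\mathbb EY_t^p}{\varepsilon^{1+p}T}.\tag{12}$$

*Step 3: two cases.* If $\mathbb P(k_{N+T}<n)\ge1/2$, then $\mathbb EY_t^p\ge\gamma^p/2$ for all $t\in\mathcal W$, and (11) follows.

Otherwise $\mathbb Ek_{N+T}\ge n/2=2N$. Since $k_N\le N$, summing (12) gives
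$$\frac1\varepsilon\le N\le\frac{96^p}{\varepsilon^{1+p}T}\sum_{t\in\mathcal W}\mathbb EY_t^p,$$
which also implies (11). ∎

### 6.3 Proof of Theorem 3

Some fixed value of $\theta$ satisfies the inequality of Proposition 11. Apply (9) and note that $384\cdot104<10^5$. ∎

### 6.4 Proof of Theorem 4

Take $p=2$. Form $M$ copies of the game, with disjoint pairs of players, independent hidden vectors and independent oracle randomness. Scale each action set by $M^{-1/2}$. Give copy $\ell$ the operator $x\mapsto M^{-1/2}F_\ell(\sqrt M\,x)$, and scale its oracle in the same way.

The resulting $2M$-player game is monotone and $1$-Lipschitz. Its diameter is at most $1$ and its oracle variance is at most $\sigma^2$.

The algorithm is uncoupled and uses private coins, so the runs in different copies are independent. Each pair of players is an algorithm to which Proposition 11 applies.

Let $\Phi_t^\ell$ be the value of $\Phi$ in copy $\ell$ at round $t$, in unscaled coordinates, and put $S_t=\frac1M\sum_\ell|\Phi_t^\ell|^2$. The projection acts copy by copy. So (9) and Proposition 11 give
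$$\mathcal G(x_t)\ge\frac{\sqrt{S_t}}{104},\qquad\frac1T\sum_{t\in\mathcal W}\mathbb ES_t\ge\Big(\frac\varepsilon{384}\Big)^2.$$
Since $|\Phi_t^\ell|\le8$, independence gives $\operatorname{Var}S_t\le8^4/M$. Hence
$$\sqrt{\mathbb ES_t}\le\mathbb E\sqrt{S_t}+\mathbb E\sqrt{|S_t-\mathbb ES_t|}\le\mathbb E\sqrt{S_t}+8M^{-1/4}.$$
Choose $M$ so that $8M^{-1/4}\le\varepsilon/768$. The triangle inequality over $t\in\mathcal W$ gives
$$\Big(\frac1T\sum_{t\in\mathcal W}\big(\mathbb E\,\mathcal G(x_t)\big)^2\Big)^{1/2}\ge\frac\varepsilon{768\cdot104}\ge10^{-5}\varepsilon.$$
Finally, $(\mathbb E\,\mathcal G(x_t))^2\le\mathbb E\big[(\mathbb E[\mathcal G(x_t)\mid\theta])^2\big]$, where $\theta$ now denotes all the hidden vectors. So some fixed choice of them satisfies the same bound. ∎

## 7. Scope

Two gaps remain for players without shared coins. The first is the factor $\log t$ in Theorem 1. The second concerns the *expected gap*, which Theorem 4 does not cover: our results place its optimal exponent between $1/3$ and $2/5$.

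The lower bounds concern dimension-free guarantees under bounded variance. Faster rates may hold in fixed dimension or under stronger noise assumptions. We do not treat adversarial regret, or the growing-variance model that [9] also allows.
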